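# On the lifetime of water bag states in a system of fully coupled particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the lifetime of homogeneous "water bag" states of the Hamiltonian Mean Field (HMF) model, for the exact $N$-particle dynamics. With overwhelming probability, a flat water bag of energy $U>7/12$, $U\ne11/18$, stays unmagnetized and grows no momentum tails up to time $N^{9/16-\eta}$, for every $\eta>0$. A stable Maxwellian with its tails cut off does so up to time $N^{3/4-\eta}$. The proof follows the two curves that bound the bag. Liouville's theorem controls the particles while these curves are smooth, and a normal form shows that they stay smooth.

## I. Introduction

Braun and Hepp [1] proved that $N$ particles with weak long-range coupling follow the Vlasov equation when $N\to\infty$ at fixed time. Their estimate is useless beyond $t\sim\log N$, and near unstable states this limitation is real [2]. Near stable states, simulations show that the particles stay out of equilibrium for far longer.

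The HMF model [3] is the standard testing ground for this phenomenon. Antoni, Hinrichsen and Ruffo [4] computed its microcanonical entropy by a Legendre transform, a result later recovered by large deviations [5]. They then simulated water bags, i.e. states with bounded momentum support, on the homogeneous branch below the critical energy $3/4$. They found a relaxation time roughly proportional to $N$, and stressed that they had not tested whether the *lifetime* of these states diverges. Yamaguchi et al. [6] traced the slow relaxation to Vlasov stability, which holds for the flat bag when $U>7/12$, and measured a time scale $N^{1.7}$. Larger simulations and formal kinetic theory now point to $N^2$ [7,8].

Much less has been proved. Caglioti and Rousset [9] showed that a class of stable stationary states survives for a time $N^{1/8}$. To our knowledge this is the best published bound for non-thermal states of such models. The more recent results [10,11] concern small fluctuations around the Gibbs state.

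In this paper we obtain the exponent $9/16$ for the flat bag simulated in [4], and $3/4$ for truncated Maxwellians. We do not reach the linear law. The description of a bag by its contours is classical [12] and has been used recently for the Vlasov–Poisson equation [13]. Counting states in an incompressible region of phase space goes back to Lynden-Bell [14]. We also borrow the methods of normal forms [15] and modified energies [16]. Here the contours are driven by the exact $N$-body force, and the key fact is that, seen from an edge of the bag, all particles move in the same direction.

## II. The Model

The Hamiltonian is
$$H=\sum_{j}\frac{p_j^2}{2}+\frac1{2N}\sum_{i,j}\bigl(1-\cos(\theta_i-\theta_j)\bigr)=K+\frac N2(1-M^2),$$
where $M=|m|$ and $m=N^{-1}\sum_je^{-i\theta_j}$. Each particle feels the force $F(\theta,t)=\frac i2me^{i\theta}+\mathrm{c.c.}$

Initially the particles are independent. The angles are uniform, and the momenta have density $f(p)\propto e^{-\beta p^2/2}$, normalized on $[-p_0,p_0]$ and restricted to that interval. The limiting energy per particle is $U=\frac12+\frac12\int_{-p_0}^{p_0}p^2f\,dp$. We take $\beta\ge0$ and assume the Vlasov stability condition [6], which here reads
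$$D=1-\frac\beta2-\frac{f(p_0)}{p_0}>0 .$$
For the flat bag, $\beta=0$, this means $p_0^2>1/2$, or $U>7/12$. By continuity, each such energy is also realized by stable bags with small $\beta>0$.

**Theorem.** *Fix $\eta>0$ and set*

- *$t_N=N^{3/4-\eta}$ and $\alpha_N=N^{-1/2+\eta}$ if $\beta>0$;*
- *$t_N=N^{9/16-\eta}$ and $\alpha_N=N^{-1/4+\eta}$ if $\beta=0$ and $U\neq11/18$.*

*There is $c>0$ such that, for large $N$ and with probability at least $1-e^{-N^c}$, at all times $0\le t\le t_N$,*
$$M\le\alpha_N,\qquad \max_j|p_j|\le p_0+\alpha_N ,$$
*and the fraction of momenta in any interval differs from its initial probability by at most $\alpha_N$.*

By energy conservation, the temperature $T=2K/N$ then stays within $\alpha_N^2$ of its initial value. Thus $t_N$ also bounds from below the relaxation time of [4], for any fixed threshold above $2U-1$. The conclusion survives conditioning on an event of probability at least $N^{-C}$, such as a narrow window for the energy or the total momentum.

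To prove the theorem, transport the lines $p=\pm p_0$ with the force $F$. As long as they remain smooth graphs $p_s=sp_0+u_s(\theta,t)$, $s=\pm$, they obey
$$\partial_tu_s+(sp_0+u_s)\,\partial_\theta u_s=F,\qquad u_s(\theta,0)=0, \tag{1}$$
and every particle lies between them. A smooth solution continues as long as its slope is bounded.

We write $\langle\cdot\rangle$ for the average over $\theta$, a subscript $k$ for Fourier coefficients, and $\|\cdot\|_r$ for the Sobolev norm $H^r$. Since $\langle u_s\rangle=0$, we can split
$$u_s=Y_s+v_s,\qquad Y_s=z_se^{i\theta}+\mathrm{c.c.},\qquad v_s=Pu_s,$$
where $P$ projects on the modes $|k|\ge2$. The force does not appear in the equation for $v_s$.

Inside the bag we use the coordinate $\sigma\in[-1,1]$ defined by $p=b+\sigma h$, with $b=(p_++p_-)/2$ and $h=(p_+-p_-)/2$. Along a trajectory, (1) gives $\frac d{dt}(p-p_s)=-(p-p_s)\partial_\theta p_s$. Hence
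$$\dot\theta=b+\sigma h,\qquad \dot\sigma=(1-\sigma^2)h',\qquad h'=\partial_\theta h. \tag{2}$$

Let $\mu$ be the empirical measure of the particles, and put
$$\rho(\sigma)=p_0f(p_0\sigma),\qquad g=\frac{h\rho}{p_0}\,\frac{d\theta}{2\pi}\,d\sigma,\qquad \xi=\mu-g,\qquad X_k[\psi]=\xi\bigl(e^{-ik\theta}\psi(\sigma)\bigr).$$
Then
$$m=\frac{z_+-z_-}{2p_0}+n,\qquad n=X_1[1]. \tag{3}$$
Using (2) and $\partial_th=-\partial_\theta(bh)$, we find for any smooth $\chi(\theta,\sigma,t)$
$$\frac{d}{dt}\xi(\chi)=\xi\bigl(\partial_t\chi+\dot\theta\,\partial_\theta\chi+\dot\sigma\,\partial_\sigma\chi\bigr)-\frac1{p_0}\int_{-1}^1\langle\chi hh'\rangle(1-\sigma^2)\rho'\,d\sigma. \tag{4}$$
The last term vanishes for the flat bag.

## III. Entropy of a deformed bag

Fix an integer $r>\max(10,4/\eta)$ and set
$$\delta=N^{-1/2+5/(2r)},\qquad \alpha=\delta\ \text{ if }\beta>0,\qquad \alpha=\delta^{1/2}\ \text{ if }\beta=0 .$$
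Constants in $O(\cdot)$ and $\lesssim$ depend only on $\beta,p_0,r$. Let $c_0$ be a small constant. Let $t_*$ be the first time at which $\|u\|_r$ or $M$ reaches $c_0$, or $t_*=N$ if that is earlier. By Hoeffding's inequality, $t_*>0$ except with exponentially small probability.

Liouville's theorem and the conservation of $K-NM^2/2$ show that, at every time, the $N$-particle density is at most
$$e^{\beta NM^2/2}\prod_j\frac{f(p_j)}{2\pi}, \tag{5}$$
with $f$ extended to all $p$ by the same formula.

Cover the zero-mean contours with $\|u\|_r\le c_0$ by a net of such contours, with uniform precision $N^{-2}$. Only $O(N^{3/r})$ Fourier modes matter at this precision. Cover likewise the disc $|m|\le c_0$ by points $\zeta$. For large $N$ there are at most $\exp(N^{4/r})$ pairs $(u,\zeta)$.

Fix one pair. Let $\mathcal R$ be the region between its contours, widened by $N^{-2}$, and put $\Phi=\mathrm{Re}(\zeta e^{i\theta})$. On configurations contained in $\mathcal R$ with $|m-\zeta|\le N^{-2}$, the bound (5) is at most $2\prod_jG(\theta_j,p_j)$, where
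$$G=\frac{f(p)}{2\pi}\,e^{\beta\Phi-\beta|\zeta|^2/2}\,\mathbf 1_{\mathcal R}.$$
Expand the mass $\mathcal Z=\int G$ to second order, using $\langle u_s\rangle=0$ and $\langle\Phi^2\rangle=|\zeta|^2/2$. Completing the squares gives
$$\mathcal Z=1-\frac{\beta D}2|\zeta|^2-\frac{\beta p_0f(p_0)}2\sum_s\Bigl\langle\Bigl(u_s-\frac{s\Phi}{p_0}\Bigr)^2\Bigr\rangle+O\bigl(\beta c_0(|\zeta|^2+\|u\|_0^2)+N^{-2}\bigr).$$
Since $D>0$, a pair with $\beta(|\zeta|^2+\|u\|_0^2)>\delta^2$ carries probability at most $2\mathcal Z^N\le e^{-cN\delta^2}$.

For every other pair, $\mathcal Z^N\le2$. Probabilities are therefore at most four times those for independent particles with law $G/\mathcal Z$. Define $\sigma$ and $g$ from the contours of this pair, and test against $e^{-ik\theta}\mathbf 1_I(\sigma)$, where $I$ is an interval.

- The means under $G/\mathcal Z$ and under $g$ differ by $O(\delta|I|+N^{-2})$.
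- The variance is $O(|I|)$. By Bernstein's inequality, the empirical mean deviates by more than $\delta|I|^{1/2}+\delta^2$ with probability at most $4e^{-cN\delta^2}$.

Now $N\delta^2=N^{5/r}\gg N^{4/r}$. We may thus take a union bound over all pairs, all $|k|\le N$, all intervals with endpoints in $N^{-1}\mathbb Z\cap[-2,2]$, and all times in $N^{-2}\mathbb Z\cap[0,N]$. This union bound allows the true contour to depend on the particles in an arbitrary way.

For $t\le t_*$, passing to the preceding grid time and to a nearest pair changes $\theta_j,\sigma_j,u,m$ by $O(N^{-2})$. An arbitrary interval can be replaced by a grid interval at the price of two grid intervals of length $O(1/N)$, which hold a fraction $O(\delta^2)$ of the particles. So, outside an event of probability $e^{-cN\delta^2}$, for all $t\le t_*$, all $k$ and all $I$,
$$|X_k[\mathbf 1_I]|\lesssim(1+|k|)\bigl(\delta|I|^{1/2}+\delta^2\bigr). \tag{6}$$
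For $|k|>N$ this is trivial, because $N\delta^2\ge1$. **We discard the exceptional event; everything below is deterministic.**

Let $\delta^2\le\gamma\le1$ and $q\in\{1,2\}$. Say that $\chi(\theta,\sigma)$ has *type* $(\gamma,q)$ if, for some real $\sigma_0$,
$$|\partial_\theta^i\partial_\sigma^j\chi|\lesssim(\gamma+|\sigma-\sigma_0|)^{-q-j},\qquad i\le3,\ j\le1 .$$
We may move $\sigma_0$ to the nearest point of $[-1,1]$. Expand $\chi$ in Fourier modes in $\theta$. For $\sigma>\sigma_0$ write each coefficient as $\psi(\sigma)=\psi(1)-\int_\sigma^1\psi'$, and similarly for $\sigma<\sigma_0$. This represents it as a superposition of indicators of intervals ending at $\sigma_0$. Then (6) gives
$$\xi(\chi)=O(\delta\gamma^{1/2-q}). \tag{7}$$
In particular $\xi(\chi)=O(\delta)$ when $\chi$ has bounded derivatives.

For $\beta>0$ we have already shown that
$$\|u\|_0+M\lesssim\alpha\qquad(t\le t_*). \tag{8}$$
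For $\beta=0$ we use the energy. With $\|u\|_0^2=\langle u_+^2+u_-^2\rangle$, Eqs. (3) and (7) give
$$\frac KN-\frac{M^2}2=\frac{p_0^2}6+\frac{\|u\|_0^2}4+\frac{\langle u_+^3-u_-^3\rangle}{12p_0}-\frac{|z_+-z_-|^2}{8p_0^2}+O(\delta).$$
The left side is conserved, $u=0$ at $t=0$, and $|z_+-z_-|^2\le\|u\|_0^2$. Hence $(D/4-O(c_0))\|u\|_0^2\lesssim\delta$, and (8) holds here too.

*It now suffices to prove $\|u\|_r\lesssim\alpha$ for $t\le\min(t_N,t_*)$.* Indeed, this and (8) force $t_*>t_N$. Moreover $p_j=p_0\sigma_j+O(\alpha)$, so (6) with $k=0$ gives the statement about the momenta.

## IV. Averaging at the edge

The only remaining danger is wave breaking in (1). We prepare two tools against it. They are written for the upper contour. The reflection $(\theta,p)\to(-\theta,-p)$ gives their counterparts for the lower one.

The first tool expresses that no particle overtakes the edge. For $\mathrm{Re}\,\lambda>0$ put
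$$\mathcal T=\lambda+\frac1{ip_0}\frac d{dt},\qquad \nu(\lambda)=|\lambda|^{-1/2}(1+|\lambda|)^{-1/2}.$$
Call a signal $z(t)=O(\delta)$ *one-sided* if there is a family $Z_\lambda(t)$, holomorphic in $\lambda$, such that for $\mathrm{Re}\,\lambda\ge\alpha$
$$Z_\lambda=O(\delta\nu),\qquad \mathcal TZ_\lambda=z+O(\alpha\delta\nu),\qquad \lambda Z_\lambda=z+O(\delta/|\lambda|)\ \text{ for }|\lambda|\ge1. \tag{9}$$

If $z$ and $\tilde z$ are one-sided, define
$$A=\frac{Z_\alpha}{ip_0},\qquad B=\frac1{2\pi ip_0}\int_{-N}^NZ_{\alpha+iy}\,\tilde Z_{\alpha-iy}\,dy .$$
We claim that
$$A=O(\delta\alpha^{-1/2}),\qquad \dot A=z+O(\delta\alpha^{1/2}), \tag{10}$$
$$B=O(\delta^2\log N),\qquad \dot B=z\tilde z+O(\alpha\delta^2\log N). \tag{11}$$
Equation (10) is immediate from (9). For (11), note that
$$\frac1{ip_0}\frac d{dt}\bigl(Z_{\alpha+iy}\tilde Z_{\alpha-iy}\bigr)=z\tilde Z_{\alpha-iy}+\tilde zZ_{\alpha+iy}+O(\alpha\delta^2\nu^2),$$
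and that $\int\nu(\alpha+iy)^2dy\lesssim\log N$. Deforming the segment into a semicircle in the right half-plane gives $\int_{-N}^NZ_{\alpha+iy}\,dy=\pi z+O(\delta/N)$, and likewise for $\tilde Z$. This proves (11).

To produce such signals, take a fixed smooth $\psi$ and set
$$X^\lambda=e^{ip_0t}X_1\Bigl[\frac{\psi}{\lambda+1-\sigma}\Bigr],\qquad J(\lambda)=\int_{-1}^1\frac{\psi\,(1-\sigma^2)\rho'}{\lambda+1-\sigma}\,d\sigma .$$
For $|\lambda|\le1$, both $\psi/(\lambda+1-\sigma)$ and $(1-\sigma^2)$ times its derivative have type $(|\lambda|,1)$. For $|\lambda|\ge1$ they are $O(1/|\lambda|)$ with their derivatives. So (7) gives $X^\lambda=O(\delta\nu)$. As long as $\|u\|_r\lesssim\alpha$, Eqs. (4) and (7) also give
$$\mathcal TX^\lambda=e^{ip_0t}\Bigl(X_1[\psi]-J\,\frac{z_+-z_-}{2p_0}\Bigr)+O(\alpha\delta\nu). \tag{12}$$
For the flat bag $J=0$, and so $e^{ip_0t}X_1[\psi]$ is one-sided.

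The second tool avoids a loss of derivatives. Let $w=Pw$ be real. A *band form* of shift $j\in\{0,1,2\}$ is a sum
$$\mathcal B_j=\sum_{k\ge2}\Gamma(k)\,w_k\bar w_{k+j},$$
where $\Gamma$ is real, vanishes for $k<2$, and agrees for large $k$ with a polynomial of degree at most $2r$. Thus $\mathcal B_j=O(\|w\|_r^2)$. For real $\varphi$, a shift of the summation index shows that the derivative of $\mathcal B_j$ along $\dot w=-P\partial_\theta(\varphi w)$ is
$$i\sum_l\varphi_l\sum_k\bigl[(k+j)\Gamma(k)-(k+l)\Gamma(k+l)\bigr]w_k\bar w_{k+j+l}. \tag{13}$$
The terms of degree $2r+1$ cancel in the bracket. Hence, for $|l|\le2$ and $|j+l|\le2$, the inner sum is again a band form or the conjugate of one.

*If $\varphi$ is a trigonometric polynomial of degree at most four, or if $\varphi=w/2$, then (13) is $O(\|\varphi\|_r\|w\|_r^2)$.* The first case follows from the cancellation just noted. For the second, write $\mathcal B_j$ as a multiple of $\langle e^{ij\theta}(\partial_\theta^rw)^2\rangle$ plus a form with $\Gamma=O(k^{2r-1})$. The latter is bounded on $H^r\times H^{r-1}$, which suffices. In the former, the only term with $r+1$ derivatives is a multiple of
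$$\langle e^{ij\theta}w\,\partial_\theta^rw\,\partial_\theta^{r+1}w\rangle=-\tfrac12\langle\partial_\theta(e^{ij\theta}w)\,(\partial_\theta^rw)^2\rangle=O(\|w\|_r^3).$$
The projection $P$ alters only finitely many modes.

## V. Metastability of the truncated Maxwellian

Here $\beta>0$ and $\alpha=\delta$. We work in the frame moving with velocity $p_0$, so every $k$-th Fourier coefficient is multiplied by $e^{ikp_0t}$.

We first show that $z_+$ is one-sided as long as $\|u\|_r\lesssim\delta$. The first harmonic of (1) gives
$$\mathcal Tz_+=\lambda z_++\frac m{2p_0}+O(\delta^2),\qquad \mathcal Tz_-=(\lambda+2)z_-+\frac m{2p_0}+O(\delta^2).$$
Take $\psi=1$ in (12), and put $x_\pm=z_\pm-X^\lambda/2p_0$ and $\kappa=(1+J)/4p_0^2$. By (3), up to errors $O(\delta^2(1+\nu))$,
$$\mathcal Tx_+=(\lambda+\kappa)z_+-\kappa z_-,\qquad \mathcal Tx_-=\kappa z_++(\lambda+2-\kappa)z_- .$$
The determinant of this system is $\Delta=\lambda(\lambda+2)+2\kappa$. Integrating $J$ by parts gives, for $\lambda\ne0$,
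$$\Delta=\lambda(\lambda+2)\Bigl[1+\frac1{2p_0^2}\int_{-1}^1\frac{\rho\,d\sigma}{(\lambda+1-\sigma)^2}\Bigr].$$
The bracket has no zero with $\mathrm{Re}\,\lambda\ge0$. It exceeds one for real $\lambda>0$. For non-real $\lambda$, the imaginary part of the integrand has a constant sign.

The function $J$ is bounded and continuous on the closed half-plane, and $J(0)=2\rho(1)-1$. So $\Delta(0)=\rho(1)/p_0^2>0$, and therefore $|\Delta|\gtrsim(1+|\lambda|)^2$ throughout. It follows that
$$Z_\lambda=\frac{(\lambda+2-\kappa)x_++\kappa x_-}{\Delta}$$
satisfies (9) with $z=z_+$. Its size bound uses only (7) and (8).

Take $A$ and $B$ from (10) and (11), with $z=\tilde z=z_+$. Define
$$W=-iBe^{2i\theta}+\mathrm{c.c.},\qquad w=v_+-W,\qquad E=\sum_{k\ge2}k^{2r}|w_k|^2,$$
and make the mirror construction for the lower contour. Initially $E=O(\delta^4\log^2N)$. Consider times $t\le t_*$ before $E$ reaches $\delta^3$ on either contour. At such times $\|u\|_r\lesssim\delta$, so the estimates above apply.

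By (11), $\dot W$ cancels the source $-P\partial_\theta(Y_+^2/2)$ in the equation for $v_+$. What remains is
$$\dot w=-P\partial_\theta\bigl((Y_++W)w+w^2/2\bigr)+O(\delta^3\log N),$$
with the error measured in $H^r$. By (13), there is a band form $\mathcal B_1$ such that
$$\dot E=\mathrm{Re}(iz_+\mathcal B_1)+O(\delta^{9/2}\log N),\qquad \dot{\mathcal B}_1=O(\delta^4).$$
Put $\mathcal E=E-\mathrm{Re}(iA\mathcal B_1)$. By (10),
$$\mathcal E=(1+O(\delta^{1/2}))E,\qquad \dot{\mathcal E}=O(\delta^{9/2}\log N).$$
So $E$ cannot reach $\delta^3$ before a time $c\,\delta^{-3/2}/\log N$, which exceeds $t_N$. *This proves the theorem for $\beta>0$.*

## VI. Metastability of the flat water bag

Here $\beta=0$, and we write $\varepsilon=\alpha$, so that $\delta=\varepsilon^2$. The contours are now much larger than the noise $\xi$, and we must expand to fourth order in $\varepsilon$. We return to the fixed frame.

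We shall construct $W_s=O(\varepsilon^2)$, with modes $2\le|k|\le4$, and set
$$w_s=v_s-W_s,\qquad E=\sum_s\sum_{k\ge2}k^{2r}|w_{s,k}|^2 .$$
The size bounds on $W_s$ use only (7) and (8). All other estimates are made at times $t\le t_*$ before $E$ reaches $\varepsilon^{9/2}$. At such times $\|v\|_r\lesssim\varepsilon^2$ and $\|u\|_r\lesssim\varepsilon$.

By (1) and (3),
$$\dot z_s+isp_0z_s=\frac{i(z_+-z_-)}{4p_0}+\frac{in}2-i\bar z_sv_{s,2}+O(\varepsilon^4).$$
The linear part has frequencies $\pm\omega$, where $\omega=(p_0^2-1/2)^{1/2}\in(0,p_0)$. The hypothesis $U\ne11/18$ means precisely that $p_0\ne2\omega$. A real linear change of variables gives amplitudes $a_\pm=O(\varepsilon)$ with
$$\dot a_\pm\pm i\omega a_\pm=i\bigl(\text{real combination of }n,\ \bar z_+v_{+,2},\ \bar z_-v_{-,2}\bigr)+O(\varepsilon^4). \tag{14}$$
Below, $a$ stands for either amplitude, and $X_k$ for $X_k[\psi]$ with some fixed smooth $\psi$. Equation (4) gives
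$$\dot X_k[\psi]+ikp_0X_k[\sigma\psi]=\bigl(\text{terms }aX_{k-1},\ \bar aX_{k+1}\bigr)+O(\varepsilon^4). \tag{15}$$

**Removing the sources.** For $k\ge2$,
$$\Bigl(\frac d{dt}+iskp_0\Bigr)v_{s,k}=-\frac{ik}2(u_s^2)_k .$$
We remove the sources order by order, counting $a$ as first order and $X_j$ as second order. Say that a monomial in $a,\bar a$ has frequency $\Omega$ if it is proportional to $e^{-i\Omega t}$ under the linear flow. Such a source is removed by adding it to $W_{s,k}$, divided by $i(skp_0-\Omega)$. If it carries a factor $X_j[\psi]$, we instead divide $\psi$ by $i(skp_0-\Omega-jp_0\sigma)$. When the divisor does not vanish, (14) and (15) show that only terms of higher order are left.

*Second order.* The source is $aa$, in mode 2, and $|\Omega|\le2\omega<2p_0$. The correction $W^{(2)}$ is a quadratic polynomial in $a_\pm$ with real coefficients. By (14), its derivative leaves terms $an$ and $a\bar av_{s',2}$, and an error $O(\varepsilon^5)$. In the latter terms we substitute $v=W^{(2)}+w+O(\varepsilon^3)$. This yields terms $a^3\bar a$ and a term
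$$\ell_s=i\bigl(\text{real combination of }a\bar a\,w_{s',2}\bigr),$$
which we keep.

*Third order.* The sources are $a^3$ in mode 3 and $aX_1$ in mode 2. Their divisors are at least $p_0-\omega$ in modulus.

*Fourth order.* Collecting the terms from $u_s^2$, (14) and (15), the complete list is:

| mode | sources |
|---|---|
| 4 | $a^4$ |
| 3 | $aaX_1$ |
| 2 | $a^3\bar a$, $\ aaX_0$, $\ X_1X_1$, $\ a\bar aX_2$ |

The divisors of $a^4$, $aaX_1$ and $aaX_0$ do not vanish, since $\omega<p_0$. That of $a^3\bar a$ could vanish only if $4\omega=2p_0$, which is excluded. Removing these four types of terms leaves errors $O(\varepsilon^5)$.

The product $X_1X_1$ is removed by (11), in the frame of the edge. The correction is $O(\varepsilon^4\log N)$ and the error is $O(\varepsilon^5\log N)$.

The last source, $a\bar aX_2[\psi]$, can be resonant. If $a\bar a$ has frequency $\Omega\in\{0,\pm2\omega\}$, its divisor vanishes at $\sigma_0=s-\Omega/2p_0$. Since $p_0\ne\omega$ and $p_0\ne2\omega$, we have $p_0\sigma_0\ne\pm\omega$. The particles near $\sigma_0$ are therefore not resonant with the waves $a_\pm$ themselves, and we can subtract their forced oscillation.

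Write $h_1=c_+a_++c_-a_-$. Choose a smooth cutoff $\tau(\sigma)$ equal to one near $\sigma_0$ and to zero near $\pm\omega/p_0$, and put
$$\hat\sigma=\sigma-\tau(\sigma)(1-\sigma^2)\sum_\pm\Bigl(\frac{c_\pm a_\pm e^{i\theta}}{p_0\sigma\mp\omega}+\mathrm{c.c.}\Bigr).$$
By (2) and (14),
$$\hat\sigma=\sigma+O(\varepsilon),\qquad \frac{d\hat\sigma}{dt}=(1-\tau)(1-\sigma^2)h'+O(\varepsilon^2).$$
These estimates hold with three derivatives in $\theta$ and one in $\sigma$. Now define
$$Q=\varepsilon+2ip_0(\sigma_0-\hat\sigma),\qquad \Psi=\xi\bigl(e^{-2i\theta}\psi/Q\bigr).$$
The function $Q^{-q}$ has type $(\varepsilon,q)$, so (7) gives $\Psi=O(\varepsilon^{3/2})$. Since $2i(p_0\sigma_0-\dot\theta)=Q+O(\varepsilon)$, Eq. (4) yields
$$\dot\Psi+2ip_0\sigma_0\Psi=X_2[\psi]+\xi\Bigl(\frac{O(\varepsilon)}Q+\frac{O(\varepsilon^2)}{Q^2}+\frac{(1-\tau)O(\varepsilon)}{Q^2}\Bigr)=X_2[\psi]+O(\varepsilon^{5/2}).$$
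The last step uses (7) and the fact that $|Q|\gtrsim1$ where $\tau\ne1$. Thus the correction $a\bar a\Psi=O(\varepsilon^{7/2})$ removes the source, with error $O(\varepsilon^{9/2})$.

The fourth-order corrections contribute only $O(\varepsilon^{9/2})$ to $u_s^2$. We have therefore constructed $W=W^{(2)}+O(\varepsilon^3)$ such that
$$\Bigl(\frac d{dt}+iskp_0\Bigr)w_{s,k}=-ik\Bigl((Y_s+W_s)w_s+\frac{w_s^2}2\Bigr)_k+\mathbf 1_{k=2}\,\ell_s+O(\varepsilon^{9/2}). \tag{16}$$
The error involves only the modes $k\le8$. At $t=0$ we have $a_\pm=0$, so $E(0)=O(\varepsilon^8\log^2N)$.

**The energy estimate.** We treat as negligible anything of size
$$\varepsilon^{9/4}E+\varepsilon^{9/2}\sqrt E=O(\varepsilon^{27/4}).$$
By (13) and (16), $\dot E$ is, up to negligible terms, a finite sum $\sum\mathrm{Re}(i\,c\,\Xi)$. The coefficients $c$ are *real*, and each $\Xi$ is of one of the forms
$$a\mathcal B_1,\qquad aa\mathcal B_2,\qquad a\bar a\,w_{s',2}\bar w_{s,2}.$$
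Each band form involves a single contour $s$. Under the linear flow, $\mathcal B_j$ has frequency $-jsp_0$.

The terms $a\mathcal B_1$ have frequency $\pm\omega-sp_0\ne0$. They are cancelled by adding to $E$ real multiples of $\mathrm{Re}(a\mathcal B_1)=O(\varepsilon E)$. By (13) and (14), this creates new terms $\mathrm{Re}(i\,c\,\Xi)$, again with real $c$. The full list of non-negligible terms is now
$$aa\mathcal B_2,\qquad a\bar a\mathcal B_0,\qquad a\bar a\,w_{-s,2}\bar w_{s,2},\qquad n\mathcal B_1 .$$

Among the first three types, the frequency vanishes only for $\Xi=|a_\pm|^2\mathcal B_0$. This quantity is real, so $\mathrm{Re}(i\,c\,\Xi)=0$ and it does not contribute. All the others are cancelled by corrections $O(\varepsilon^2E)$, with negligible errors.

For the last type, write $n\mathcal B_1=(e^{isp_0t}n)(e^{-isp_0t}\mathcal B_1)$. The first factor has a primitive given by (10), of size $\varepsilon^{3/2}$ and with error $O(\varepsilon^{5/2})$. The second factor has derivative $O(\varepsilon E+\varepsilon^{9/2}\sqrt E)$. This term is therefore cancelled by a correction $O(\varepsilon^{3/2}E)$, again with negligible error.

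We obtain a modified energy with
$$\mathcal E=(1+O(\varepsilon))E,\qquad \dot{\mathcal E}=O(\varepsilon^{27/4}).$$
So $E$ cannot reach $\varepsilon^{9/2}$ before a time $c\,\varepsilon^{-9/4}=c\,\delta^{-9/8}$, which exceeds $t_N$. *This proves the theorem for the flat bag.*

## VII. Conclusions and perspectives

The lifetime of stable homogeneous water bags diverges with $N$, which settles for these states the question left untested in [4]. It is at least $N^{9/16-\eta}$ for the flat bag and at least $N^{3/4-\eta}$ for truncated Maxwellians. During this time not a single particle moves a fixed distance outside the initial momentum support, so no tails of any shape are formed. The proof needs no control of individual trajectories, which may well be chaotic.

The two exponents differ because the flat bag carries undamped waves, which energy conservation bounds only at the level $N^{-1/4}$. Any fixed $\beta>0$ brings this bound down to nearly $N^{-1/2}$.

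We do not expect either exponent to be sharp. In both cases the last resonant source is bounded by its size, and its cancellations over long times are not used. Exploiting them seems necessary to approach the linear law of [4], and the $N^2$ law of [7,8] lies further still. The energy $U=11/18$, where a fourth-order resonance occurs, and the flat bags with $U\le7/12$ are not covered here.
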